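\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Chi}{\mathbb{X}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Of}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Small boundary and semiinvariants]
{Embeddings with small boundary\\ and divisibility of semiinvariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Arzhantsev's classification and finiteness theorem
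for projective embeddings of a homogeneous space $G/H$ with boundary of
codimension at least two. The proof uses neither the theory of quotients nor
the geometry of the canonical affine embedding. Its main tool is the
Nullstellensatz, applied to semiinvariants of $H$ on the group $G$. The same
argument yields the existence criterion for such embeddings and determines
the morphisms between them.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $\KK$ is an algebraically closed field of characteristic zero,
$G$ is a connected affine algebraic group over $\KK$, and $H\subseteq G$ is a
closed subgroup. An \emph{embedding} of $G/H$ is a normal irreducible
$G$-variety $X$ containing $G/H$ as an open orbit. It has \emph{small
boundary} if the complement of this orbit has codimension at least two.
Morphisms of embeddings are required to be the identity on $G/H$, so they are
automatically equivariant.

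Three properties of subgroups enter the study of such embeddings,
see~\cite{Gr}. The subgroup $H$ is \emph{epimorphic} if $\Of(G/H)=\KK$. It is
\emph{observable} if $G/H$ is quasiaffine, and \emph{Grosshans} if in addition
$\Of(G/H)$ is finitely generated. We write $\Chi(H)$ for the character group
of $H$, and $H_1$ for the common kernel of all its characters.

Projective embeddings with small boundary go back to Bien and
Borel~\cite{BB}, and they exist only for epimorphic $H$. Arzhantsev and
Hausen~\cite{AH} classified them by means of Cox rings, assuming that $H_1$ is
Grosshans, $H$ is connected, and $G$ has trivial character group and trivial
Picard group; see also~\cite[Section~4.5]{ADHL}. The main theorem of
Arzhantsev's paper \cite[Theorem~3.3]{Ar} keeps only the first of these
assumptions. It says that the characters defining an embedding are those in
the interior of the weight cone, that the embedding depends only on the
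GIT-cone of the character, and that there are finitely many embeddings.

The proof in~\cite{Ar} has three stages. First, projective embeddings are
compared with affine ones by means of normal affine cones and Grosshans'
codimension two theorem. Next, the characters with observable kernel are found
by studying general fibres of torus quotients. Finally, the embeddings are
identified with GIT-quotients, and the description of GIT-equivalence by
Berchtold and Hausen~\cite{BH} is applied.

We replace these stages by direct computations with semiinvariants. They rest
on one observation: if a semiinvariant $f$ on $G$ vanishes wherever a
semiinvariant $a$ does, then a power of $f$ is the product of $a$ and a third
semiinvariant. Read on a projective spectrum, this excludes boundary divisors.
Read on weights, it forces the character into the interior of the weight cone.
No result of \cite{Ar}, \cite{AH}, \cite{BH} or~\cite{Gr} is used. Apart from
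textbook facts on $\Proj$ and on orbits, we need the Nullstellensatz, Gordan's
lemma, and Sumihiro's equivariant projective embedding theorem, which is also
the starting point of~\cite{Ar}.

Several ingredients are borrowed. The varieties $X(\chi)$ and
Lemma~\ref{all} come from~\cite{Ar}. Orbit cones, GIT-cones and the reason for
their finiteness come from~\cite{BH}. Spectra of degree zero parts of
localizations serve as charts in \cite{BS} and~\cite{AH}. Our argument against
boundary divisors is a graded form of the classical construction of a function
with poles along a given divisor only, and our use of interior characters
imitates Kodaira's lemma on big divisors. In birational geometry, the chamber
decomposition of Hu and Keel~\cite{HK} was obtained without GIT by Kaloghiros,
K\"uronya and Lazi\'c~\cite{KKL}. They use asymptotic valuations and
resolutions, which are not needed here.

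Section~\ref{sec:1} contains four lemmas and derives from them the existence
criterion of~\cite{Ar}. The main theorem, Theorem~\ref{main}, is deduced from
the same lemmas in Section~\ref{sec:2}. In Section~\ref{sec:3} we add that
different GIT-cones give different embeddings, without the extra assumptions
of~\cite{AH}. Section~\ref{sec:4} gives an example.

\section{Semiinvariants and the existence criterion}
\label{sec:1}

The following criterion is \cite[Theorem~1.1]{Ar}, where a variant of it is
attributed to~\cite{BB}.

\begin{theorem}\label{exist}
The space $G/H$ has a projective embedding with small boundary if and only if
$H$ is epimorphic and $\Ker\chi$ is a Grosshans subgroup of $G$ for some
$\chi\in\Chi(H)$.
\end{theorem}

Put $Y=G/H$. When $Y$ is a point all our statements are trivial, so we assume
$H\ne G$. We write $\Chi(H)$ additively. The \emph{semiinvariants} of weight
$\mu\in\Chi(H)$ form the space
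$$
R_\mu=\{f\in\Of(G) : f(gh)=\mu(h)f(g)\ \text{ for all } g\in G,\ h\in H\}.
$$
It is stable under left translations. So if $R_\mu\ne0$, its elements have no
common zero on $G$. For a closed subgroup $K$ with $H_1\subseteq K\subseteq H$,
the group $H/K$ is diagonalizable, whence
\begin{equation}\label{dec}
\Of(G/K)=\bigoplus_{\mu\in\Chi(H/K)}R_\mu .
\end{equation}
A non-zero $f\in R_\mu$ defines the open set $Y_f=\{gH : f(g)\ne0\}$. Taking
$H$-invariants in $\Of(G)[1/f]$, we get
\begin{equation}\label{loc}
\Of(Y_f)=\{b/f^k : k\ge0,\ b\in R_{k\mu}\}.
\end{equation}

\begin{lemma}\label{divide}
Let $f\in R_\mu$ and $a\in R_\nu$ be non-zero, with $Y_f\subseteq Y_a$. Then
for all large $k$ we have $f^k=ab$ with $b\in R_{k\mu-\nu}$.
\end{lemma}

\begin{proof}
The function $f$ vanishes at all zeros of $a$ in $G$. By the Nullstellensatz,
$f^k/a$ is regular on $G$ for large $k$. It has weight $k\mu-\nu$.
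\end{proof}

\begin{lemma}\label{separate}
Let $K$ be an observable subgroup of $G$ with $H_1\subseteq K\subseteq H$. For
each $g\in G\setminus H$ there is a semiinvariant $a\in\Of(G/K)$ with
$a(e)=0\ne a(g)$.
\end{lemma}

\begin{proof}
The subset $H/K$ is closed in the quasiaffine variety $G/K$ and misses $gK$.
So some element of its ideal does not vanish at $gK$. This ideal is stable
under right translations by the diagonalizable group $H/K$, and is therefore
spanned by semiinvariants.
\end{proof}

For a character $\chi$, set
$$
R(\chi)=\bigoplus_{n\ge0}R_{n\chi},\qquad X(\chi)=\Proj R(\chi).
$$
We call a non-zero element of $R_{n\chi}$ with $n>0$ a \emph{$\chi$-form}.
Suppose that $H$ is epimorphic, that $R(\chi)$ is finitely generated, and that
$\chi$-forms exist. Then $X(\chi)$ is an irreducible projective $G$-variety.
The non-vanishing loci $X(\chi)_f$ of $\chi$-forms $f$, which we call
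\emph{charts}, form a basis of its topology. By~\eqref{loc},
\begin{equation}\label{chart}
X(\chi)_f=\Spec\Of(Y_f).
\end{equation}
In particular, $X(\chi)$ is normal. As the $\chi$-forms have no common zero
on $G$, evaluation gives an equivariant morphism $\iota\colon Y\to X(\chi)$.
Over a chart it is the canonical map $Y_f\to\Spec\Of(Y_f)$, so it is dominant.
We say that $\chi$ \emph{defines} a projective embedding with small boundary
if $\iota$ is one.

\begin{lemma}\label{small}
Let $H$ be epimorphic and $R(\chi)$ finitely generated. Suppose that for each
$g\in G\setminus H$ there is a $\chi$-form $a$ with $a(e)=0\ne a(g)$. Then
$\chi$ defines a projective embedding with small boundary.
\end{lemma}

\begin{proof}
Write $X=X(\chi)$. By assumption, the stabilizer of $\iota(eH)$ is exactly
$H$. Its orbit is dense, hence open, so $\iota$ is an open embedding.

Suppose that a prime divisor $D\subset X$ misses $Y$. Choose a chart $X_a$
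disjoint from $D$; then $D$ is an irreducible component of $X\setminus X_a$.
Choose a chart $X_f$ that meets $D$ but no other component. Then
$X_f\setminus D\subseteq X_a$, and so $Y_f\subseteq Y_a$. By
Lemma~\ref{divide}, $a$ divides a high power of $f$ in $R(\chi)$. Hence
$X_f\subseteq X_a$, which is impossible because $X_f$ meets $D$.
\end{proof}

\begin{lemma}\label{all}
Let $Y\subseteq X$ be a projective embedding with small boundary. Then $H$ is
epimorphic, and $X$ is isomorphic to the embedding $X(\chi)$ for a character
$\chi$ such that $R(\chi)$ is finitely generated and $\Ker\chi$ is observable.
\end{lemma}

\begin{proof}
Sumihiro's theorem \cite[Theorem~1]{Su} states that a normal projective
variety with an action of a connected affine algebraic group embeds
equivariantly into $\PP(V)$ for some finite-dimensional rational module $V$.
Embed $X$ in this way. Let $v\in V$ span the line $eH\in\PP(V)$, and let $H$
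act on $v$ by $\chi$. Then $G/\Ker\chi\cong Gv$ is quasiaffine.

The map $g\mapsto gv$ trivializes the pull-back of $\Of(-1)$ to $G$, and so
identifies $\Gamma(Y,\Of(n))$ with $R_{n\chi}$. Since $X$ is normal and the
boundary is small, $\Gamma(Y,\Of(n))=\Gamma(X,\Of(n))$. Thus $R_0=\KK$, and
$R(\chi)$ is the section ring of an ample line bundle on $X$. Such a ring is
finitely generated and has $X$ as its $\Proj$. Under this identification the
inclusion $Y\subseteq X$ is evaluation of sections, that is, $\iota$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exist}]
By Lemma~\ref{all} we may assume that $H$ is epimorphic. Suppose that a
$\chi$-form $a\in R_{m\chi}$ vanishes at $e$. For $n>0$ and $b\in R_{-n\chi}$,
the function $a^nb^m\in R_0=\KK$ vanishes at $e$, so $b=0$. In particular,
$\chi$ has infinite order, and \eqref{dec} gives
\begin{equation}\label{sign}
R_{-n\chi}=0\ \text{ for } n>0,\qquad \Of(G/\Ker\chi)=R(\chi).
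\end{equation}

If an embedding $X$ exists, take $\chi$ as in Lemma~\ref{all}. Since $X$ is
not a point, some $\chi$-form vanishes at $e$. By~\eqref{sign}, $\Ker\chi$ is
Grosshans.

Conversely, let $\Ker\chi$ be Grosshans. For each $g\notin H$,
Lemma~\ref{separate} gives $n_g\in\ZZ$ and $a_g\in R_{n_g\chi}$ with
$a_g(e)=0\ne a_g(g)$. Here $n_g\ne0$, because $R_0=\KK$. After replacing
$\chi$ by $-\chi$ if necessary, some $n_g$ is positive. By~\eqref{sign}, all
$n_g$ are positive and $R(\chi)$ is finitely generated. Now
Lemma~\ref{small} applies.
\end{proof}

\section{Classification of embeddings by characters}
\label{sec:2}

From now on $H$ is epimorphic and $H_1$ is Grosshans. Put
$R=\Of(G/H_1)=\bigoplus_\mu R_\mu$ and $Z=\Spec R$. Choose non-zero
semiinvariant generators $f_1,\dots,f_m$ of $R$, of weights
$\mu_1,\dots,\mu_m$. Each $R_\mu$ is spanned by monomials in the $f_i$. By
Gordan's lemma, the solutions $(u,n)\in\ZZ_{\ge0}^{m}\times\ZZ_{\ge0}$ of
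$\sum u_i\mu_i=n\chi$ form a finitely generated monoid. Hence $R(\chi)$ is
finitely generated for every $\chi$.

Following~\cite{BH}, define in $\Chi(H)\otimes\QQ$ the \emph{weight cone}, the
\emph{orbit cone} of $z\in Z$, and the \emph{GIT-cone} of a character
$\chi\in C$:
$$
C=\cone(\mu_1,\dots,\mu_m),\quad
\omega(z)=\cone(\mu_i : f_i(z)\ne0),\quad
\sigma(\chi)=\bigcap_{\chi\in\omega(z)}\omega(z).
$$
Clearing denominators and torsion, we see that $\chi\in C$ if and only if a
$\chi$-form exists, and that
\begin{equation}\label{orbit}
\chi\in\omega(z)\iff\text{some $\chi$-form does not vanish at } z .
\end{equation}
As $G/H_1$ is quasiaffine, $H/H_1$ acts faithfully on $R$. So the $\mu_i$
generate $\Chi(H)$, and the interior $C^\circ$ of $C$ is non-empty.

\begin{theorem}[{\cite[Theorem~3.3]{Ar}}]\label{main}
Let $H$ be an epimorphic subgroup of $G$ such that $H_1$ is Grosshans.
\begin{enumerate}
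\item The characters that define a projective embedding with small boundary
are exactly those lying in $C^\circ$.
\item If $\chi,\psi\in C^\circ$ and $\sigma(\chi)=\sigma(\psi)$, then the
embeddings $X(\chi)$ and $X(\psi)$ are isomorphic.
\item Every projective embedding of $G/H$ with small boundary is isomorphic to
some $X(\chi)$ with $\chi\in C^\circ$. Up to isomorphism there are only
finitely many.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\chi\in C^\circ$ and $g\in G\setminus H$. Lemma~\ref{separate} with
$K=H_1$ gives a semiinvariant $a$, say of weight $\mu$, with
$a(e)=0\ne a(g)$. For large $n$ we have $n\chi-\mu\in C$, so
$R_{k(n\chi-\mu)}\ne0$ for some $k>0$. Choose $b$ in this space with
$b(g)\ne0$. Then $a^kb$ is a $\chi$-form that vanishes at $e$ but not at $g$,
and Lemma~\ref{small} applies.

Conversely, let $\chi$ define an embedding. The weight $\mu=\sum\mu_i$ of
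$a=f_1\cdots f_m$ lies in $C^\circ$. The open subset $Y_a$ of $X(\chi)$
contains a chart $X(\chi)_f$, say with $f\in R_{n\chi}$. Then
$Y_f\subseteq Y_a$, and Lemma~\ref{divide} gives
$kn\chi\in\mu+C\subseteq C^\circ$ for large $k$.

(ii) We show that if $\chi,\psi\in C^\circ$ and $\psi\in\sigma(\chi)$, then
the identity of $Y$ extends to a morphism $X(\chi)\to X(\psi)$. Let $f$ be a
$\chi$-form. If $f(z)\ne0$ for a point $z\in Z$, then
$\psi\in\sigma(\chi)\subseteq\omega(z)$. So by~\eqref{orbit}, $f$ vanishes at
all common zeros of the $\psi$-forms on $Z$. The Nullstellensatz gives
$$
f^k=a_1b_1+\dots+a_rb_r
$$
with $\psi$-forms $a_j$ and elements $b_j\in R$. Passing to homogeneous
components and omitting zero terms, we may assume that each $a_jb_j$ is a
$\chi$-form of the same degree as $f^k$. Then the charts $X(\chi)_{a_jb_j}$
cover $X(\chi)_f$. By~\eqref{chart}, the inclusion
$Y_{a_jb_j}\subseteq Y_{a_j}$ extends to a morphism
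$$
X(\chi)_{a_jb_j}=\Spec\Of(Y_{a_jb_j})\longrightarrow
\Spec\Of(Y_{a_j})=X(\psi)_{a_j}.
$$
Thus the identity of $Y$, viewed as a rational map from $X(\chi)$ to
$X(\psi)$, is regular everywhere. If $\sigma(\chi)=\sigma(\psi)$, then by
symmetry so is its inverse.

(iii) The first claim follows from Lemma~\ref{all} and~(i). There are at most
$2^m$ orbit cones, hence finitely many GIT-cones, and (ii) gives the second
claim.
\end{proof}

\begin{remark}
In~\cite{Ar} the cones lie in $\Chi(T)\otimes\QQ$, where $T$ is the identity
component of $H/H_1$. Restriction of characters identifies this space with
$\Chi(H)\otimes\QQ$, and these cones with ours. By~\eqref{sign}, our
embeddings $X(\chi)$ are the varieties $\Proj\Of(G/\Ker\chi)$ of that paper.
Moreover, $\Proj R(\chi)$ is by definition the GIT-quotient of $Z$ by $H/H_1$
for the trivial line bundle linearized by $\chi$. So (iii) includes the
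realization of all embeddings as GIT-quotients.
\end{remark}

\section{Morphisms between embeddings}
\label{sec:3}

One more application of Lemma~\ref{divide} gives the converse of
Theorem~\ref{main}\,(ii). For connected $H$, and $G$ with trivial character
and Picard groups, the next result is contained in
\cite[Theorem~3.10]{AH}. In the form below it answers question (Q2)
of~\cite{Ar} whenever $H_1$ is Grosshans.

\begin{theorem}\label{morph}
Under the assumptions of Theorem~\ref{main}, let $\chi,\psi\in C^\circ$. A
morphism of embeddings $X(\chi)\to X(\psi)$ exists if and only if
$\sigma(\psi)\subseteq\sigma(\chi)$. In particular, the two embeddings are
isomorphic if and only if $\sigma(\chi)=\sigma(\psi)$.
\end{theorem}

\begin{proof}
By the definition of GIT-cones, $\sigma(\psi)\subseteq\sigma(\chi)$ is
equivalent to $\psi\in\sigma(\chi)$. Under this condition the morphism was
constructed above.

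Conversely, let $\varphi\colon X(\chi)\to X(\psi)$ be a morphism of
embeddings, and let $z\in Z$ satisfy $\chi\in\omega(z)$. By~\eqref{orbit},
evaluation at $z$ defines a point $x\in X(\chi)$, and $x\in X(\chi)_f$ exactly
when $f(z)\ne0$. Choose a $\psi$-form $a$ and a $\chi$-form $f$ with
$$
x\in X(\chi)_f\subseteq\varphi^{-1}\bigl(X(\psi)_a\bigr).
$$
Then $Y_f\subseteq Y_a$, so $a$ divides a power of $f$ in $R$ by
Lemma~\ref{divide}. Hence $a(z)\ne0$ and $\psi\in\omega(z)$. As $z$ was
arbitrary, $\psi\in\sigma(\chi)$.
\end{proof}

\section{An example}
\label{sec:4}

We finish with a case where $Z$ is a space of matrices, as in examples
of~\cite{AH}. It shows that Theorem~\ref{morph} concerns isomorphisms of
embeddings, and not of the underlying $G$-varieties.

\begin{example}
Let $G=\SL(4)$ and
$$
H=\left\{
\begin{pmatrix}
s&0&0&a\\
0&st&0&b\\
0&0&t&c\\
0&0&0&(st)^{-2}
\end{pmatrix}
\ :\ s,t\in\KK^\times,\ a,b,c\in\KK\right\}.
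$$
The subgroup $H_1$ is given by $s=t=1$. Taking the first three columns
identifies $G/H_1$ with the set of $4\times3$ matrices of rank three, whose
complement in the space of all $4\times3$ matrices has codimension two. So $R$
is the polynomial algebra in the entries of these columns, which have weights
$(1,0)$, $(1,1)$ and $(0,1)$ respectively. Thus $H$ is epimorphic, $H_1$ is
Grosshans, and $C$ is the positive quadrant.

Every subset of the three weights generates an orbit cone. The GIT-cones of
interior characters are therefore the ray through $(1,1)$ and the two cones
into which it cuts $C$. There are exactly three projective embeddings with
small boundary, and the morphisms between distinct ones are
$$
X(2,1)\longrightarrow X(1,1)\longleftarrow X(1,2).
$$
Exchanging the first and third columns gives an isomorphism of $G$-varieties
$X(2,1)\cong X(1,2)$, but it is not the identity on $G/H$.
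\end{example}

\end{document}
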